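\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\cala{{\cal A}}
\def\calb{{\cal B}}
\def\calc{{\cal C}}
\def\cald{{\cal D}}
\def\cale{{\cal E}}
\def\calh{{\cal H}}
\def\KK{{\mathbb K}}
\def\RR{{\mathbb R}}
\def\Tor{{\rm Tor}}

\newtheorem{theorem}{THEOREM}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{lemma}{LEMMA}
\newtheorem{corollary}{COROLLARY}

\begin{document}

\begin{center}
{\large\bf YANG-MILLS ALGEBRAS OF CURVATURE TENSORS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A gauge Lagrangian which is quadratic in the field strength is described by an algebraic curvature tensor $R$, and its field equations define a cubic algebra $\cala(R)$. Constant curvature gives the Yang-Mills algebra of Connes and Dubois-Violette. We show that for every $R\neq 0$ of nonnegative sectional curvature $\cala(R)$ is Koszul of global dimension 3, and that it is Gorenstein if and only if $R$ is not a direct sum. We compute its Poincar\'e series. In arbitrary signature the Koszul and Gorenstein properties hold on an explicit dense Zariski open set. Some hypothesis is necessary: there are irreducible tensors for which $\cala(R)$ is not Koszul, and no algorithm decides whether $\cala(R)$ is Koszul for a given rational $R$.
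\end{abstract}

\section{Introduction}

Connes and Dubois-Violette \cite{CDV} showed that the algebra generated by covariant derivatives subject to the Yang-Mills equations is Koszul of global dimension 3 and Gorenstein. We study what becomes of this theorem when the Yang-Mills Lagrangian is replaced by an arbitrary quadratic form in the field strength.\\

In this paper $V$ is a vector space of dimension $n\geq 2$ over $\KK=\RR$ or $\mathbb C$, with basis $(\theta^\lambda)$, and repeated indices are summed. A {\sl curvature tensor} is a quadrilinear form $R$ on $V$ with $R(a,b,u,v)=-R(b,a,u,v)=R(u,v,a,b)$ which satisfies the Bianchi identity
\[
R(a,b,u,v)=R(a,u,b,v)-R(a,v,b,u).
\]
It is determined by its {\sl sectional curvature} $K(a,b)=R(a,b,a,b)$. We call $R$ {\sl reducible} if it is a direct sum $R_1\oplus R_2$ for some decomposition of $V$ into two nonzero subspaces ($R_1$ or $R_2$ may vanish), and {\sl irreducible} otherwise.\\

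With $F_{\mu\rho}=[\nabla_\mu,\nabla_\rho]$, the Lagrangian $R^{\nu\lambda\mu\rho}\,{\rm tr}(F_{\nu\lambda}F_{\mu\rho})$ has the field equations
\begin{equation}
r^\nu:=R^{\nu\lambda\mu\rho}[\nabla_\lambda,[\nabla_\mu,\nabla_\rho]]=0 .
\label{rel}
\end{equation}
Let $\cala(R)$ be the unital associative algebra generated by $n$ elements $\nabla_\lambda$ of degree 1 with these relations. The Yang-Mills algebra of a metric $g$ corresponds to $K(a,b)=g(a,a)g(b,b)-g(a,b)^2$; over $\mathbb C$ one may take $g$ Euclidean. The inequality $K\geq 0$ is the Legendre-Hadamard condition. It holds in particular for every Lagrangian which is a sum of squares, however degenerate.\\

The theorem of \cite{CDV} has been extended to deformations built from a nondegenerate bilinear form \cite{CDV2}, \cite{KVdB}, and the Yang-Mills algebra is known to be 3-Calabi-Yau \cite{BT}. For general homogeneous potentials one has a necessary condition \cite{DV}, a criterion which presupposes the Koszul property \cite{BS}, the generic case \cite{IS2}, and classifications for two or three generators (see \cite{IS1}). Berger and Solotar \cite{BS} state the determination of the 3-Calabi-Yau potentials as an open problem.\\

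We solve this problem for the Lagrangians with $K\geq 0$ in all dimensions. If $R\neq 0$, then $\cala(R)$ is Koszul of global dimension 3, and it is Gorenstein exactly when $R$ is irreducible. Section 2 reduces the irreducible case to an upper bound on the Poincar\'e series. Section 3 proves the bound for certain algebras attached to trilinear forms, and Section 4 shows that $\cala(R)$ degenerates to one of them. The conclusions, together with a criterion valid in every signature, are drawn in Section 5.\\

One would like to remove the hypothesis $K\geq 0$ altogether. In Section 6 we show that the statement then becomes false and that no effective criterion can replace it. This is in the line of Anick's undecidability results for Hilbert series \cite{An85} and of the examples of \cite{FL} and \cite{MS}. What is new is that the phenomenon occurs among the algebras (\ref{rel}).\\

The definitions and the standard facts (A1)--(A4) that we use are gathered in an appendix. The homological properties considered here are insensitive to extension of scalars, so for real $R$ we work over $\RR$.

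\section{The cubic algebra $\cala(R)$ and its complex}

A symmetric bilinear form on $\Lambda^2V$ is the sum of a curvature tensor and of a totally antisymmetric form. The latter contributes neither to $K$ nor, by the Jacobi identity, to (\ref{rel}). We may therefore use any such bilinear form in place of $R$.\\

In the free algebra write $r^\mu=M^{\mu\nu}\nabla_\nu$. One has there $[\nabla_\nu,r^\nu]=\frac12R^{\nu\lambda\mu\rho}[F_{\nu\lambda},F_{\mu\rho}]=0$, whence also $r^\nu=\nabla_\mu M^{\mu\nu}$. For $\cala=\cala(R)$ this gives a complex of right modules
\begin{equation}
0\rightarrow \cala\stackrel{\nabla}{\rightarrow}\cala^{n}\stackrel{M}{\rightarrow}\cala^{n}\stackrel{\nabla^t}{\rightarrow}\cala\rightarrow\KK\rightarrow 0
\label{cx}
\end{equation}
in which matrices multiply columns on the left and the free modules are generated in degrees $4,3,1,0$. The first map is injective because the enveloping algebra $\cala$ is a domain. By (A1) the only possible homology is therefore
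\[
\calh={\rm Ker}\,M/\nabla\cala .
\]
We denote Poincar\'e series by $P$, compare them coefficientwise, and set
\[
q(t)=1-nt+nt^3-t^4=(1-t^2)(1-nt+t^2).
\]
The following is a variant of the criteria of \cite{BS} and \cite{IS2}.

\begin{proposition}\label{crit}
The following are equivalent: $(i)$ $\calh=0$; $(ii)$ $P_\cala\leq 1/q$; $(iii)$ $\cala$ is Koszul of global dimension 3 and Gorenstein. They imply $P_\cala=1/q$.
\end{proposition}

\noindent\underbar{Proof}. The Euler characteristic of (\ref{cx}) gives $P_\cala=(1+P_\calh)/q$. Since $1/q$ has nonnegative coefficients, $(i)$ and $(ii)$ are both equivalent to $P_\cala=1/q$. In that case (\ref{cx}) is a minimal resolution. Its dual is the analogous complex of left modules, which is exact by the same count, and $(iii)$ follows. Conversely, under $(iii)$ the minimal resolution has ranks $1,n,n,1$ in degrees $0,1,3,4$, so $P_\cala=1/q$. $\square$\\

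Two reductions will help us to establish $(ii)$. First, if $R'$ is a limit of tensors of the $GL(V)$-orbit of $R$, then
\begin{equation}
P_{\cala(R)}\leq P_{\cala(R')} .
\label{semi}
\end{equation}
Indeed, in each degree the dimension of the ideal of relations is the rank of a matrix depending linearly on $R$. Second, exactness can be tested on quotients.

\begin{lemma}\label{test}
Let $\mathfrak b\rightarrow\mathfrak q$ be a surjective homomorphism of finitely generated positively graded Lie algebras and let $\calb=U(\mathfrak b)$. If a graded complex $\calb^a\rightarrow\calb^b\rightarrow\calb^c$, given by left multiplication by matrices, becomes exact over $U(\mathfrak q)$, then it is exact.
\end{lemma}

\noindent\underbar{Proof}. Let $\mathfrak n$ be the kernel. As $\calb$ is a free right $U(\mathfrak n)$-module, the left ideals $\calb\,U(\mathfrak n)_{\geq j}$ filter $\calb$ with quotients $U(\mathfrak q)\otimes U(\mathfrak n)_j$. The filtration is finite in each degree, and the associated graded complex is a sum of shifted copies of the complex over $U(\mathfrak q)$. $\square$\\

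To test the injectivity of a matrix ($a=0$) surjectivity is not needed, since $\mathfrak q$ can be replaced by the image of $\mathfrak b$.

\section{The algebra of a trilinear form}

Let $X,Y,Z$ be nonzero spaces with bases $(a^i),(u^\alpha),(\zeta^k)$ and with $\dim X+\dim Y=n$. Let $\tau$ be a trilinear form on $X\times Y\times Z$ which is nondegenerate in each argument, and let $h$ be a nondegenerate symmetric bilinear form on $Z$. Define $\cala(\tau,h)$ by generators $x_i,y_\alpha$ of degree 1 and $z_k$ of degree 2, and relations
\begin{equation}
\tau^{i\alpha k}[y_\alpha,z_k]=0,\qquad \tau^{i\alpha k}[z_k,x_i]=0,\qquad \tau^{i\alpha k}[x_i,y_\alpha]=h^{kl}z_l .
\label{tri}
\end{equation}
Elimination of $z$ shows that this is the algebra $\cala(R)$ on $V=X\oplus Y$ for which $K(a+u,b+v)$ is the $h^{-1}$-square of $\tau(a,v,\cdot)-\tau(b,u,\cdot)$.\\

The {\sl centroid} $\calc$ of $\tau$ (see \cite{My}) consists of the triples of endomorphisms of $X,Y,Z$, all three denoted by the same letter $e$, such that
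\[
\tau(ea,u,\zeta)=\tau(a,eu,\zeta)=\tau(a,u,e\zeta).
\]
Moving two such elements around the three arguments shows that they commute. Thus $\calc$ is a commutative unital algebra which acts faithfully on each of $X,Y,Z$. A symmetric bilinear form on a $\calc$-module is {\sl invariant} if every $e\in\calc$ is symmetric for it.

\begin{proposition}\label{bound}
One has $P_{\cala(\tau,h)}\leq 1/q$ in each of the following cases.

$(a)$ $\calc=\KK$.

$(b)$ $\KK=\RR$ and $Z$ is the $h$-orthogonal direct sum of a faithful submodule $Z_1$ on which $h$ is positive definite and of a submodule $Z_2$ on which $h$ is invariant; moreover $0$ and $1$ are the only $h$-symmetric idempotents of $\calc$.
\end{proposition}

\noindent\underbar{Proof}. {\sl Step 1. There is a symmetric form $h_+$, nonnegative in case $(b)$, such that $h-h_+$ is invariant and the kernel $S$ of $h_+$ generates the $\calc$-module $Z$.}

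In case $(a)$ take $h_+=0$. In case $(b)$, among the invariant forms $\beta$ on $Z_1$ with $h-\beta\geq0$, choose one for which the kernel $S_1$ of $h-\beta$ has maximal dimension. Suppose $\calc S_1\neq Z_1$. Then there is a $\calc$-linear map $\ell$ of $Z_1$ onto a residue field $\RR$ or $\mathbb C$ of $\calc$ which vanishes on $S_1$. The form $\beta'(\zeta,\zeta')={\rm Re}(\ell(\zeta)\ell(\zeta'))$ is invariant, has $S_1$ in its kernel, and is positive on some vector. For the largest $\varepsilon$ with $h-\beta-\varepsilon\beta'\geq0$, the kernel of this form is strictly larger than $S_1$, a contradiction. We take $h_+=(h-\beta)\oplus0$, so that $S=S_1\oplus Z_2$.

In both cases we fix a basis $(\eta^j)$ of $S$.\\

{\sl Step 2. Passage to an algebra $\calb$.} For $e\in\calc$, contract the Jacobi identity for $x_i,y_\alpha,z_k$ with $\tau(ea^i,u^\alpha,\zeta^k)$. In view of (\ref{tri}) the result is
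\[
\rho_e:=h(e\zeta^k,\zeta^l)[z_k,z_l]=h_+(e\zeta^k,\zeta^l)[z_k,z_l]=0 .
\]
Note that $\rho_1$ vanishes identically. Let $\calc_0$ be a complement of the scalars in $\calc$. Let $\calb$ be the graded algebra with the same generators, with the relations (\ref{tri}) in which $h^{kl}z_l$ is replaced by $0$, and with the relations $\rho_e=0$ for $e$ in a basis of $\calc_0$. If one filters $\cala(\tau,h)$ by giving weight 1 to $x,y$ and weight 0 to $z$, the associated graded algebra is a quotient of $\calb$. Hence $P_{\cala(\tau,h)}\leq P_\calb$.

Consider the map $J$ of (A1) for this presentation of $\calb$. Its kernel consists of the families $(\dot x_i,\dot y_\alpha,\dot z_k,\sigma_e)$ of elements of $\calb$, one for each relation, such that
\begin{align}
\tau^{i\alpha k}(y_\alpha\dot z_k-z_k\dot y_\alpha)&=0,\label{Lx}\\
\tau^{i\alpha k}(z_k\dot x_i-x_i\dot z_k)&=0,\label{Ly}\\
\tau^{i\alpha k}(x_i\dot y_\alpha-y_\alpha\dot x_i)&=\textstyle\sum_e\big(h_+(\zeta^k,e\zeta^l)-h_+(e\zeta^k,\zeta^l)\big)z_l\sigma_e .\label{Lz}
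\end{align}
Regard $x=a^i\otimes x_i$ as an element of $X\otimes\calb$, and similarly for the other variables. One has the solutions
\begin{equation}
(\dot x,\dot y,\dot z)=(cx,cy,cz)\,\varphi,\qquad\sigma=0\qquad(c\in\calc,\ \varphi\in\calb).
\label{sol}
\end{equation}
Steps 3 and 4 show that they span ${\rm Ker}\,J$. Granting this, ${\rm Ker}\,J$ is generated by $d=\dim\calc$ elements of degree 4. With $m=\dim Z$ one has
\[
1-(nt+mt^2)+(mt^2+nt^3+(d-1)t^4)-dt^4=q(t).
\]
So (A1) shows that $1-qP_\calb$ has nonnegative coefficients, whence $P_\calb\leq1/q$.\\

{\sl Step 3. Every solution has $\sigma=0$.} This concerns case $(b)$ only. Multiply (\ref{Lx}), (\ref{Ly}), (\ref{Lz}) on the left by the components of $cx$, $cy$, $cz$ respectively and add. The left-hand sides add up to zero by the relations of $\calb$. There remains $\sum_e\Gamma(c,e)\sigma_e=0$, where
\[
\Gamma(c,e)=\big(h_+(c\zeta^k,e\zeta^l)-h_+(ce\zeta^k,\zeta^l)\big)z_kz_l .
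\]
We must show that this matrix is injective on $\calc_0\otimes\calb$.

Let $\cald=\{e\in\calc\,|\,eS\subset S\}$. This subalgebra preserves $S_1$, and acts faithfully on it because $S_1$ generates the faithful module $Z_1$. Its elements are symmetric on $S_1$ for the positive definite form $h$, which coincides there with $\beta$. Hence $\cald\simeq\RR^r$; let $p_1,\dots,p_r$ be its minimal idempotents. Join $i$ and $j$ when $h_+(p_iZ,p_jZ)\neq0$. This graph is connected, since the sum of the $p_i$ over a component is an $h$-symmetric idempotent. Number the vertices so that each $j>1$ is joined to an earlier one.

We choose $f_j\in p_jZ$ inductively so that
\[
\Delta_j(\lambda)=\sum_{i<l\leq j}h_+(f_i,f_l)(\lambda_i-\lambda_l)^2
\]
is positive definite on $\RR^j$ modulo the constant vectors. After a small change of $f_1,\dots,f_{j-1}$, their sum is not $h_+$-orthogonal to $p_jZ$. Take $f_j$ with $h_+(f_1+\dots+f_{j-1},f_j)>0$. Modulo constants the kernel of $\Delta_{j-1}$ in $\RR^j$ is a line, on which $\Delta_j-\Delta_{j-1}$ is positive. So a small positive multiple of $f_j$ has the required property. Put $f=\sum f_j$ and
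\[
\Lambda(p,p')=h_+(pf,p'f)-h_+(pp'f,f)\qquad(p,p'\in\cald).
\]
For $p=\sum\lambda_ip_i$ one has $\Lambda(p,p)=-\Delta_r(\lambda)$. Thus $\Lambda$ is negative definite on a complement $\cald_0$ of the scalars in $\cald$. We take $\calc_0=\cale\oplus\cald_0$, where $\cale$ is a complement of $\cald$ in $\calc$.

Let the $s_j$ be free variables and let $w$ be a central variable, all of degree 2. The substitution $x=y=0$, $z=\eta^j\otimes s_j+f\otimes w$ respects the relations of $\calb$. By Lemma \ref{test} it suffices to prove that $\Gamma$ is injective over $\RR\langle s\rangle[w]$. Since $\cald$ preserves the kernel $S$ of $h_+$, the four blocks of $\Gamma$ have degrees at most $2,1,1,0$ in $s$, and their parts of these degrees are
\[
\begin{pmatrix}\sum G^{jl}s_js_l& w\sum b^js_j\\[1mm] w\sum (b^l)^ts_l& w^2\Lambda\end{pmatrix}.
\]
Here $G^{jl}(c,e)=h_+(c\eta^j,e\eta^l)$ and $b^j(c,p)=h_+(c\eta^j,pf)-h_+(cp\eta^j,f)$ for $c,e\in\cale$ and $p\in\cald_0$.

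Suppose that $(\sigma_\cale,\sigma_\cald)\neq0$ lies in the kernel. Let $\delta$ be the larger of $1+\deg_s\sigma_\cale$ and $\deg_s\sigma_\cald$. The parts $\sigma'_\cale$, $\sigma'_\cald$ of respective degrees $\delta-1$, $\delta$ are not both zero and are annihilated by the displayed matrix. Eliminating $w\sigma'_\cald$ gives
\[
\sum_{j,l}s_js_l\big(G^{jl}-b^j\Lambda^{-1}(b^l)^t\big)\sigma'_\cale=0 ,
\]
and by freeness each term vanishes. Now $\sum_jG^{jj}$ is positive definite, because no nonzero element of $\cale$ preserves $S$, and $-b^j\Lambda^{-1}(b^j)^t\geq0$. Summing the equations with $j=l$ therefore gives $\sigma'_\cale=0$. Then $\sigma'_\cald=0$ as well, a contradiction.\\

{\sl Step 4. The solutions with $\sigma=0$ are spanned by (\ref{sol}).} Put $\tau_S^{i\alpha j}=\tau(a^i,u^\alpha,\eta^j)$. Since $S$ generates $Z$, the restriction $\tau_S$ is still nondegenerate in $X$ and in $Y$. The substitution $y=0$, $z=s:=\eta^j\otimes s_j$ maps $\calb$ onto the algebra $U$ with generators $x_i,s_j$ and relations $\tau_S^{i\alpha j}[s_j,x_i]=0$. By Lemma \ref{test} we may work over $U$.

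If the $s_j$ are taken larger than the $x_i$, the space of relations of $U$ has a basis with distinct leading words of the form $s_jx_i$. These do not overlap, and a normal word remains normal when multiplied on the left by $x_i$. By (A2) the $x_i$ are right linearly independent over $U$. By symmetry so are the $s_j$. In particular (\ref{Lz}) gives $\dot y=0$.

By (A1) for $U$, Equation (\ref{Ly}) provides elements $c^\alpha_\beta$ of $U$ such that
\[
\tau_S^{i\alpha j}\dot x_i=\tau_S^{i\beta j}x_ic^\alpha_\beta,\qquad
\tau^{i\alpha k}\dot z_k=\tau_S^{i\beta j}s_jc^\alpha_\beta .
\]
Expand the $c^\alpha_\beta$ in a basis $(\varphi_\nu)$ of $U$. By nondegeneracy and the independence just proved, $\dot x=\sum(e_\nu x)\varphi_\nu$ and $\dot z=\sum(e''_\nu s)\varphi_\nu$, where for each $\nu$ the maps $e\in{\rm End}X$ and $e'':S\rightarrow Z$ satisfy
\[
\tau(ea,u,\eta)=\tau(a,e'u,\eta)=\tau(a,u,e''\eta)\qquad(\eta\in S)
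\]
for some $e'\in{\rm End}Y$. It remains to extend such a triple to an element of $\calc$. For $c\in\calc$ one has
\[
\tau(eca,u,\eta)=\tau(a,cu,e''\eta)=\tau(cea,u,\eta),
\]
so $ec=ce$ on $X$. Consequently
\[
\tau(ea,u,c\eta)=\tau(eca,u,\eta)=\tau(a,e'u,c\eta)=\tau(a,u,ce''\eta).
\]
As the $c\eta$ span $Z$ and $\tau$ is nondegenerate in $Z$, the rule $c\eta\mapsto ce''\eta$ defines the required extension. $\square$

\section{Tensors of nonnegative curvature}

In this section $R$ is real and irreducible, with $K\geq0$. The set $N(a)=\{b\,|\,K(a,b)=0\}$ is then the kernel of the nonnegative form $R(a,\cdot,a,\cdot)$. Since the zeros of $K$ are critical points,
\begin{equation}
K(a,b)=0\ \Longrightarrow\ R(a,b,a,\cdot)=R(a,b,\cdot,b)=0 .
\label{zero}
\end{equation}
Hence $R(a,\cdot,\cdot,\cdot)$ is totally antisymmetric on $N(a)$, and the Bianchi identity gives
\begin{equation}
R(a,N(a),N(a),N(a))=0 .
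\label{three}
\end{equation}
In particular $N(a)=V$ forces $a=0$, by irreducibility. Call a subspace $X$ {\sl flat} if $K$ vanishes on $X\times X$. For such a subspace (\ref{zero}) and the Bianchi identity give in the same way $R(X,X,X,V)=0$.\\

Call a vector {\sl split} if it is the sum of two nonzero vectors $\xi_1,\xi_2$ such that $R(\xi_1,\cdot,\xi_2,\cdot)=0$. This equation implies $R(\xi_1,\xi_2,\cdot,\cdot)=0$.

\begin{lemma}\label{split}
The split vectors form a nowhere dense subset of $V$.
\end{lemma}

\noindent\underbar{Proof}. Suppose not. By (A4) there is an open set on which a splitting $\xi=\xi_1+\xi_2$ depends smoothly on $\xi$, and we may assume that $R(\xi_1,\cdot,\xi_1,\cdot)$ has constant rank there. Let $e$ be the differential of $\xi\mapsto\xi_1$, and write $v_1=ev$, $v_2=v-ev$. Differentiation gives
\begin{equation}
R(v_1,a,\xi_2,b)+R(\xi_1,a,v_2,b)=0 .
\label{der}
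\end{equation}
Taking $a=\xi_2$, and then $b=\xi_1$, we find $v_1\in N(\xi_2)$ and $v_2\in N(\xi_1)$. In particular $V=N(\xi_1)+N(\xi_2)$.

We claim that $K(v_1,w_2)=0$ for all $v,w$. Let $m(\varepsilon)$ be the form $R(\xi_1,\cdot,\xi_1,\cdot)$ at the point $\xi+\varepsilon v$. At $\varepsilon=0$,
\[
m'(w_2,a)=R(v_1,w_2,\xi_1,a)+R(\xi_1,w_2,v_1,a).
\]
For $a\in N(\xi_1)$ this vanishes, because the derivative of a family of nonnegative forms vanishes on the kernel. For $a,b\in N(\xi_2)$, Equation (\ref{der}) for $w$ and (\ref{three}) give $R(\xi_1,a,w_2,b)=0$. With the Bianchi identity this shows that both terms vanish for $a\in N(\xi_2)$. Thus $m'(w_2,\cdot)=0$. By constancy of the rank, $w_2$ extends to a smooth curve $\nu(\varepsilon)$ in the kernel of $m(\varepsilon)$. Differentiating $m(\varepsilon)(\nu(\varepsilon),w_2)=0$ twice gives $m''(w_2,w_2)=0$. By (\ref{zero}) this number is $2K(v_1,w_2)$, which proves the claim.

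Put $V_1=eV$ and $V_2=(1-e)V$. An element $a$ of $V_1\cap V_2$ has $N(a)=V$ and so vanishes. Hence $e$ is a projection at every point, and its derivatives map $V_1$ into $V_2$ and $V_2$ into $V_1$. The second differential of $\xi_1$ is symmetric, so it vanishes on $V_1\times V_2$. Take $v\in V_1$, $w\in V_2$ at a given point and differentiate (\ref{der}) in the direction $w$. The result is $R(v,\cdot,w,\cdot)=0$, so $R$ is a direct sum along $V_1\oplus V_2$. Finally, if $V_i=0$ then (\ref{der}) gives $N(\xi_i)=V$, that is $\xi_i=0$. Thus $R$ is reducible, a contradiction. $\square$

\begin{proposition}\label{degen}
There is a pair $(\tau,h)$ with $\dim X+\dim Y=n$ which satisfies Condition $(b)$ of Proposition \ref{bound} and is such that $P_{\cala(R)}\leq P_{\cala(\tau,h)}$.
\end{proposition}

\noindent\underbar{Proof}. Every vector lies in a maximal flat subspace. By (A4) and Lemma \ref{split} there is a nonsplit vector $\xi\neq0$ near which one can choose smoothly a maximal flat subspace $X(\xi')$ containing $\xi'$. Let $X=X(\xi)$ and let $Y$ be a complement of $X$.\\

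{\sl A first limit.} Define a symmetric bilinear form on $X\otimes V$ by
\begin{equation}
\gamma(a\otimes v,b\otimes w)=R(a,v,b,w)+R(a,b,v,w)=2R(a,v,b,w)-R(a,w,b,v).
\label{gam}
\end{equation}
Since $R(X,X,X,V)=0$, it has $X\otimes X$ in its kernel, and for $a,b\in X$ and $u,v\in Y$ one has
\begin{equation}
\lim_{\varepsilon\rightarrow0}K(\varepsilon^{-1}a+\varepsilon u,\varepsilon^{-1}b+\varepsilon v)=\gamma(a\otimes v-b\otimes u,\,a\otimes v-b\otimes u).
\label{lim}
\end{equation}

For $w\in Y$, the subspace $X(\xi+\varepsilon w)$ is the graph of a map $a\mapsto\varepsilon T_aw+O(\varepsilon^2)$ from $X$ to $Y$. Here $T_a\in{\rm End}Y$ is linear in $a$, and $T_\xi=1$. Fix $w,u\in Y$ and put
\[
\Omega(a,b,c)=\gamma(a\otimes T_bw-b\otimes T_aw,\ c\otimes u).
\]
The derivative of the identity $R(a,b,a,u)=0$ along this family of flat subspaces is $\Omega(a,b,a)=0$. So $\Omega$ is totally antisymmetric. Write $\langle w,u\rangle=R(\xi,w,\xi,u)$. From $\Omega(a,\xi,\xi)=0$ we get $\gamma(a\otimes w,\xi\otimes u)=\langle T_aw,u\rangle$, and then $\Omega(a,\xi,b)=\Omega(b,a,\xi)$ reads
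\begin{equation}
\gamma(a\otimes w,b\otimes u)=\langle T_aw,T_bu\rangle+\langle[T_b,T_a]w,u\rangle .
\label{key}
\end{equation}
Denote the last term by $\vartheta(a\otimes w,b\otimes u)$. It is a symmetric form on $X\otimes Y$ which is antisymmetric in $a,b$, hence also in $w,u$. Its kernel contains $\xi\otimes Y$ and $X\otimes Y'$, where $Y'\subset Y$ is the kernel of $\langle\ ,\ \rangle$.\\

{\sl A second limit.} Let $X_1=\{a\in X\,|\,T_aY'\subset Y'\}$. It contains $\xi$, and $X_1\otimes Y'$ lies in the kernel of $\gamma$ by (\ref{key}). Choose decompositions $X=X_1\oplus X'$ and $Y=Y_1\oplus Y'$, and rescale $X'$ by $\varepsilon$ and $Y'$ by $\varepsilon^{-1}$. As $\varepsilon\rightarrow0$, the form $\gamma$ tends to the form $\gamma'$ obtained by composing it with the projection onto $(X_1\otimes Y_1)\oplus(X'\otimes Y')$. Note that $\gamma'=\gamma$ on $X_1\otimes Y$.

Let $F$ be the quotient of $X\otimes Y$ by the kernel of $\gamma'$, and write $a\cdot u$ for the class of $a\otimes u$. Put $Z=F^\ast$ and $\tau(a,u,\zeta)=\zeta(a\cdot u)$, and let $h$ be the inverse of $\gamma'$. Two applications of (\ref{semi}) give $P_{\cala(R)}\leq P_{\cala(\tau,h)}$.

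The subspace $F_1=\xi\cdot Y$ is identified with the Euclidean space $Y/Y'$. Let $F_2$ be its orthogonal complement. By (\ref{key}) the orthogonal projection $\pi$ onto $F_1$ is
\[
\pi\big((a_1+a')\cdot(u_1+u')\big)=T_{a_1}u_1+T_{a'}u'\mod Y' .
\]
Moreover the form $\vartheta'$ obtained by composing $\gamma'$ with $1-\pi$ is $\vartheta$ composed with the projection onto $X_1\otimes Y$. In particular $X'\cdot Y'\subset F_1$.

If $\pi((a_1+a')\cdot Y)=0$, then $a'\in X_1$, so $a'=0$. Then $T_{a_1}Y\subset Y'$, so $N(a_1)=V$ and $a_1=0$. If $\pi(X\cdot(u_1+u'))=0$, then $u_1=0$ and $K(X,u')=0$. Then $X+\RR u'$ is flat, and $u'=0$ by maximality. Thus $\tau$ is nondegenerate in each argument.\\

{\sl Verification of $(b)$.} The centroid acts on $F$ by $e(a\cdot u)=ea\cdot u=a\cdot eu$, and by duality it suffices to verify $(b)$ for $(F,\gamma')$. Clearly $F_1$ is a submodule. Let $e\in\calc$. From $e\xi\cdot Y'=e(\xi\cdot Y')=0$ we get $e\xi\in X_1$, and $T_{e\xi}$ induces the action of $e$ on $F_1=Y/Y'$. As $e\xi\cdot Y\subset F_1$, one has $\vartheta(e\xi\otimes Y,X_1\otimes Y)=0$. This says that on $Y/Y'$ the operator $e$ commutes with $T_a$ for all $a\in X_1$. Hence $\pi e=e\pi$ on $X_1\cdot Y$, which spans $F$ since $X'\cdot Y\subset F_1$. So $F_2$ is a submodule.

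Using twice the antisymmetry of $\vartheta'$ in its arguments from $Y$, we find
\begin{align*}
\vartheta'(ea\cdot w,b\cdot u)&=-\vartheta'(ea\cdot u,b\cdot w)\\
&=-\vartheta'(a\cdot eu,b\cdot w)=\vartheta'(a\cdot w,b\cdot eu).
\end{align*}
So $\gamma'$ is invariant on $F_2$. If $eF_1=0$, then $\pi(ea\cdot Y)=0$ for all $a$, whence $e=0$. So $F_1$ is faithful.

Finally let $p\in\calc$ be a symmetric idempotent. The vectors $\xi_1=p\xi$ and $\xi_2=(1-p)\xi$ lie in $X_1$ and satisfy $\gamma(\xi_1\otimes v,\xi_2\otimes w)=0$ for all $v,w\in V$. Using (\ref{gam}) for $(v,w)$ and for $(w,v)$ gives $R(\xi_1,\cdot,\xi_2,\cdot)=0$. Since $\xi$ is not split, $\xi_1$ or $\xi_2$ vanishes. Then $p$ or $1-p$ annihilates $F_1$, and $p\in\{0,1\}$. $\square$

\section{Homological properties}

Every curvature tensor is the direct sum of the zero tensor on a space of dimension $n_0\geq0$ and of $k\geq0$ irreducible tensors $R_1,\dots,R_k$ on spaces of dimension at least 2.

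\begin{theorem}\label{main}
Let $R\neq0$ be a real curvature tensor with nonnegative sectional curvature. Then $\cala(R)$ is Koszul of global dimension 3. It is Gorenstein if and only if $R$ is irreducible.
\end{theorem}

\noindent\underbar{Proof}. For irreducible $R$, Propositions \ref{degen} and \ref{bound} give $P_{\cala(R)}\leq1/q$, and Proposition \ref{crit} applies. In general $\cala(R)$ is the free product of the $\cala(R_j)$ and of a free algebra on $n_0$ generators. By (A3) the spaces $\Tor_i(\KK,\KK)$ for $i=1,2,3$ have dimensions $n$, $n-n_0$, $k$ and are concentrated in degrees $1,3,4$, while the higher ones vanish. Since $k\geq1$, the algebra is Koszul of global dimension 3. The Gorenstein symmetry requires $k=1$ and $n_0=0$. $\square$\\

The dimensions just found determine the Poincar\'e series.

\begin{corollary}
If $K\geq0$, one has $P_{\cala(R)}(t)=\big(1-nt+(n-n_0)t^3-kt^4\big)^{-1}$.
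\end{corollary}

The algebra $\cala(R)$ is derived from the potential $\nabla_\nu r^\nu$. By Theorem 1.1 of \cite{BS}, a Koszul algebra derived from a quartic potential in $n\geq2$ variables is 3-Calabi-Yau if and only if its Poincar\'e series is $1/q$. Hence the following.

\begin{corollary}
If $K\geq0$, then $\cala(R)$ is 3-Calabi-Yau if and only if $R$ is irreducible.
\end{corollary}

When the abelian field equations are nondegenerate modulo gauge transformations, positivity is not needed.

\begin{theorem}\label{open}
Let $R$ be a real or complex curvature tensor such that $R(\xi,\cdot,\xi,\cdot)$ has rank $n-1$ for some $\xi\in V$. Then $\cala(R)$ is Koszul of global dimension 3 and Gorenstein.
\end{theorem}

\noindent\underbar{Proof}. The line $X=\KK\xi$ satisfies $R(X,X,X,V)=0$, so (\ref{lim}) holds for any complement $Y$. The form $\gamma=R(\xi,\cdot,\xi,\cdot)$ is nondegenerate on $X\otimes Y\simeq Y$. The limit algebra is thus $\cala(\tau,h)$ with $Z=Y^\ast$, $\tau(\xi,u,\zeta)=\zeta(u)$ and $h=\gamma^{-1}$. Its centroid acts faithfully on $X$ and so equals $\KK$. Apply (\ref{semi}) and Propositions \ref{bound} and \ref{crit}. $\square$\\

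The hypothesis of Theorem \ref{open} defines a Zariski open set which contains the Yang-Mills tensors of all signatures (take $g(\xi,\xi)\neq0$). Theorem \ref{main} reaches well beyond this set. For instance, the rank is at most $n-r$ for the curvature tensor of a compact symmetric space of rank $r$, and at most $m$ for a Lagrangian which is a sum of $m$ squares.

\section{Tensors of indefinite curvature}

Let $G_1,\dots,G_k$ ($k\geq1$) be invertible $d\times d$ matrices, let $v$ be a nonzero column and let $\lambda$ be a nonzero row. We say that these data {\sl have a zero} if $\lambda G_{i_l}\cdots G_{i_1}v=0$ for some $l\geq0$ and some $i_1,\dots,i_l$. We shall encode this condition in a curvature tensor.\\

Take generators $p,q_0,\dots,q_k$, $p',q'_0,\dots,q'_k$ and $w_1,\dots,w_m$ of degree 1, where $m=d(k+1)$. Put $a_i=[p,q_i]$ and $b_i=[p',q'_i]$. Let $E$ be a matrix whose columns form a basis of ${\rm Ker}\,\lambda$, and form the $d\times m$ matrix
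\[
L=\big(a_1I-b_1G_1,\ \dots,\ a_kI-b_kG_k,\ a_0E,\ -b_0v\big).
\]
Let $\mathfrak g$ be the Lie algebra with these generators and the cubic relations
\begin{equation}
[a_i,p']=[a_i,q'_j]=0\quad(0\leq i,j\leq k),\qquad\textstyle\sum_j[L_{\rho j},w_j]=0\quad(1\leq\rho\leq d).
\label{g}
\end{equation}
Order the letters with $p$ largest and $q_1$ next. The leading words $pq_ip'$, $pq_iq'_j$ and $pq_1w_\rho$ are distinct and do not overlap, so (A2) applies to $U(\mathfrak g)$.

Now rename the generators $x_i$, and write the relations (\ref{g}) in the form $c^{\alpha ijl}[x_i,[x_j,x_l]]=0$. Adjoin a Lagrange multiplier $y_\alpha$ for each of them, as in the Calabi-Yau completions of \cite{Ke}. Let $R$ be the curvature tensor of the Lagrangian $c^{\alpha ijl}\,{\rm tr}([y_\alpha,x_i][x_j,x_l])$. Up to a nonzero factor, the relations (\ref{rel}) indexed by the $y_\alpha$ are (\ref{g}). Those indexed by the $x_i$ are linear in $y$.

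\begin{proposition}\label{code}
This tensor $R$ is irreducible. If the data have no zero, $\cala(R)$ is Koszul of global dimension 3 and Gorenstein. If they have a zero, $\cala(R)$ is not Koszul.
\end{proposition}

\noindent\underbar{Proof}. Setting $y=0$ shows that $U(\mathfrak g)$ embeds in $\cala=\cala(R)$, which is then free over it. Split $\cala^n=\cala^x\oplus\cala^y$ according to the two kinds of indices. The $(y,y)$ block of $M$ vanishes, so the free part of (\ref{cx}) has the subcomplex $0\rightarrow\cala^y\rightarrow\cala^x\rightarrow\cala$. It is obtained from the resolution (A2) for $U(\mathfrak g)$ by extension to $\cala$, and so is exact at $\cala^y$ and $\cala^x$. Hence $\calh$ is the middle homology of the quotient complex $\cala\rightarrow\cala^x\rightarrow\cala^y$. This is the space of linear maps $\delta:\mathfrak g\rightarrow\cala$ with $\delta[a,b]=a\,\delta b-b\,\delta a$, modulo those of the form $\delta a=a\varphi$.

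As $\cala$ is free over the polynomial algebra $\KK[a_0,p']$, each class contains a unique $\delta$ with $\delta a_0=\delta p'=0$. Since $\cala$ is a domain, the commutation relations in (\ref{g}) then give $\delta q'_j=\delta a_i=0$. The quotient $\KK\langle p,q\rangle\otimes\KK\langle p',q'\rangle$ of $\cala$ shows that $p$ and the $q_i$ generate a free algebra, and that the $a_i$ and $b_j$ generate $T=\KK\langle a\rangle\otimes\KK\langle b\rangle$. By (A3), $\cala$ is free over both. So $p\,\delta q_i-q_i\,\delta p=0$ forces $\delta p=\delta q_i=0$. There remain the $\delta w_j$, subject to $L\,\delta w=0$. Therefore $\calh$ is the kernel of $L$ on $\cala^m$ shifted by 3, which is a sum of shifted copies of the kernel of $L$ on $T^m$.

An element of the latter kernel is determined by the common value $\Psi\in T^d$ of the two sides of the equation
\[
\sum_{i\geq1}a_i\psi_i+a_0E\psi'=\sum_{i\geq1}b_iG_i\psi_i+b_0v\psi'' .
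\]
Let $\Psi(\alpha,\beta)\in\KK^d$ be the coefficient of the pair of words $\alpha\otimes\beta$. The conditions on $\Psi$ are that $\Psi(\alpha,\beta)=0$ if $\alpha$ or $\beta$ is empty, and that
\[
\Psi(\alpha,b_i\beta)=G_i\Psi(a_i\alpha,\beta)\ \ (i\geq1),\qquad\lambda\Psi(a_0\alpha,\beta)=0,\qquad\Psi(\alpha,b_0\beta)\in\KK v .
\]
Start from a nonzero coefficient and move letters from the second word to the first until $b_0$ appears in front. Then move letters from the first word to the second until $a_0$ appears in front. The coefficients stay nonzero, so no word becomes empty, and we obtain a zero of the data. Conversely a zero gives the solution
\[
\Psi=\sum_{j=0}^l(G_{i_j}\cdots G_{i_1}v)\ a_{i_{j+1}}\cdots a_{i_l}a_0\otimes b_{i_j}\cdots b_{i_1}b_0 .
\]

Thus $\calh=0$ exactly when there is no zero, and Proposition \ref{crit} applies in that case. In all cases the kernel of $L$ lives in degrees $\geq2$, so $\calh$ lives in degrees $\geq5$. In particular the $r^\nu$ are linearly independent. If $\calh\neq0$, then ${\rm Ker}\,M$ has a minimal generator of degree $\geq5$, so $\Tor_3(\KK,\KK)$ is not concentrated in degree 4. Finally, for a reducible tensor the part of the column $\nabla$ belonging to one summand gives a nonzero class of degree 4 in $\calh$. So $R$ is irreducible. $\square$

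\begin{theorem}
No algorithm decides, given a curvature tensor $R$ with rational components, whether $\cala(R)$ is Koszul. The same holds for the property of being Koszul of global dimension 3 and Gorenstein.
\end{theorem}

\noindent\underbar{Proof}. Given pairs $(\alpha_i,\beta_i)$ of words in the digits 1 and 2, it is undecidable whether $\alpha_1\alpha_{i_1}\cdots\alpha_{i_l}=\beta_1\beta_{i_1}\cdots\beta_{i_l}$ for some $l\geq0$ and $i_1,\dots,i_l$. This is the modified Post correspondence problem \cite{HU}. Following Paterson \cite{Pa}, read words as decimal integers and take
\[
G_i=\begin{pmatrix}10^{|\alpha_i|}&0&\alpha_i\\0&10^{|\beta_i|}&\beta_i\\0&0&1\end{pmatrix},\qquad v=\begin{pmatrix}\alpha_1\\ \beta_1\\1\end{pmatrix},\qquad\lambda=(1,-1,0).
\]
These data have a zero exactly when the problem has a solution. The tensor of Proposition \ref{code} is rational and is computable from them. $\square$\\

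The choice $k=1$, $d=2$, $G_1={\rm diag}(2,1)$, $\lambda=(1,-1)$, $v=(1,s)^t$ gives 10 generators and 8 relations in (\ref{g}), and yields the following.

\begin{corollary}
In dimension 18 there is an affine line $s\mapsto R_s$ of irreducible curvature tensors such that $\cala(R_s)$ is not Koszul for $s\in\{1,2,4,8,\dots\}$, and is Koszul of global dimension 3 and Gorenstein for all other $s$.
\end{corollary}

So even in a fixed dimension these properties cannot be described by finitely many polynomial equations and inequalities. In our counterexamples some generators enter the Lagrangian only linearly, that is $K(\xi,\cdot)=0$ for some $\xi\neq0$. We do not know whether the conclusion of Theorem \ref{main} holds for every complex tensor which has no such vector.

\section*{Appendix}

All algebras are connected, graded and finitely presented. A cubic algebra is {\sl Koszul} in the sense of Berger \cite{Be} if $\Tor_{2j}(\KK,\KK)$ is concentrated in degree $3j$ and $\Tor_{2j+1}(\KK,\KK)$ in degree $3j+1$ for all $j$. This is equivalent to the acyclicity of the Koszul complex used in \cite{CDV}. The {\sl global dimension} $D$ is the length of the minimal free resolution of $\KK$. The algebra is {\sl Gorenstein} if the dual of this resolution has cohomology $\KK$ in degree $D$ and no other cohomology.\\

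\noindent(A1) Let $\calb$ have generators $g_1,\dots,g_a$ and relations $r^\alpha=g_iJ^{i\alpha}$ for $1\leq\alpha\leq b$. Then the sequence of right modules
\[
\calb^b\stackrel{J}{\rightarrow}\calb^a\stackrel{g^t}{\rightarrow}\calb\rightarrow\KK\rightarrow0
\]
is exact.\\

\noindent(A2) Suppose that, for a degree-lexicographic order, the leading words of the relations are distinct, that none contains another, and that no proper suffix of one is a prefix of one. Then the {\sl normal} words, those containing no leading word, form a basis of $\calb$, and the map $J$ is injective \cite{An82}.\\

\noindent(A3) By the Poincar\'e-Birkhoff-Witt theorem, an enveloping algebra is a domain and is free on each side over the enveloping algebra of any Lie subalgebra. For $i\geq1$, the space $\Tor_i(\KK,\KK)$ of a free product is the direct sum of those of the factors (see \cite{PP}, Chapter 3).\\

\noindent(A4) A semialgebraic subset of $\RR^n$ is nowhere dense unless it has interior points. A semialgebraic family of nonempty sets indexed by an open subset of $\RR^n$ has a semialgebraic section, which is of any prescribed class $C^r$ on a dense open subset (see \cite{vdD}, Chapters 6 and 7). In Section 4, ``smooth'' may be read as $C^2$.

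\begin{thebibliography}{99}

\bibitem{An82} D. Anick, Non-commutative graded algebras and their Hilbert series, {\sl J. Algebra} {\bf 78} (1982), 120--140.

\bibitem{An85} D. Anick, Diophantine equations, Hilbert series, and undecidable spaces, {\sl Ann. of Math.} {\bf 122} (1985), 87--112.

\bibitem{Be} R. Berger, Koszulity for nonquadratic algebras, {\sl J. Algebra} {\bf 239} (2001), 705--734.

\bibitem{BS} R. Berger, A. Solotar, A criterion for homogeneous potentials to be 3-Calabi-Yau, arXiv:1203.3029.

\bibitem{BT} R. Berger, R. Taillefer, Poincar\'e-Birkhoff-Witt deformations of Calabi-Yau algebras, {\sl J. Noncommut. Geom.} {\bf 1} (2007), 241--270.

\bibitem{CDV} A. Connes, M. Dubois-Violette, Yang-Mills algebra, {\sl Lett. Math. Phys.} {\bf 61} (2002), 149--158; arXiv:math/0206205.

\bibitem{CDV2} A. Connes, M. Dubois-Violette, Yang-Mills and some related algebras, arXiv:math-ph/0411062.

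\bibitem{vdD} L. van den Dries, {\sl Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DV} M. Dubois-Violette, Multilinear forms and graded algebras, arXiv:math/0604279.

\bibitem{FL} R. Fr\"oberg, C. L\"ofwall, On Hilbert series for commutative and noncommutative graded algebras, {\sl J. Pure Appl. Algebra} {\bf 76} (1991), 33--38.

\bibitem{HU} J. Hopcroft, J. Ullman, {\sl Introduction to automata theory, languages, and computation}, Addison-Wesley, 1979.

\bibitem{IS1} N. Iyudu, S. Shkarin, Potential algebras with few generators, arXiv:1806.06829.

\bibitem{IS2} N. Iyudu, S. Shkarin, Golod-Shafarevich-Vinberg type theorems and finiteness conditions for potential algebras, arXiv:2201.04479.

\bibitem{Ke} B. Keller, Deformed Calabi-Yau completions, {\sl J. reine angew. Math.} {\bf 654} (2011), 125--180.

\bibitem{KVdB} B. Kriegk, M. Van den Bergh, Representations of non-commutative quantum groups, arXiv:1004.4210.

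\bibitem{MS} J. McCullough, A. Seceleanu, Quadratic Gorenstein algebras with many surprising properties, arXiv:2004.10237.

\bibitem{My} A. G. Myasnikov, Definable invariants of bilinear mappings, {\sl Siberian Math. J.} {\bf 31} (1990), 89--99.

\bibitem{Pa} M. Paterson, Unsolvability in $3\times3$ matrices, {\sl Studies in Appl. Math.} {\bf 49} (1970), 105--107.

\bibitem{PP} A. Polishchuk, L. Positselski, {\sl Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
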